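\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathrm{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Wm}{W_{\rm mp}}
\newcommand{\Wc}{W_{\rm curv}}
\DeclareMathOperator{\SO}{SO}
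\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\devs}{dev_s}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\axl}{axl}
\DeclareMathOperator{\Anti}{Anti}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inc}{inc}

\title{The membrane Gamma-limit of a curved Cosserat (micropolar) shell for all non-negative moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Mohammadi Saem, Ghiba and Neff computed the membrane $\Gamma$-limit of the geometrically nonlinear, physically linear isotropic Cosserat model on a curved shell when all six moduli are positive. We compute it for all non-negative moduli which satisfy the Legendre--Hadamard condition. This range is optimal, since outside it the limit is not two-dimensional. Four different models occur. For zero Cosserat couple modulus the homogenized energy remains valid on a larger space, on which strain and boundary condition are understood weakly. For the symmetric and the conformally invariant curvature energies the homogenized formula fails, and the curvature term disappears from the limit. If both degeneracies are present, the limit vanishes. The minimal energies converge in every case. For zero couple modulus they tend to zero, whatever the boundary data.
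\end{abstract}

\tableofcontents

\section{Introduction}

A shell theory replaces a thin elastic body by a model posed on its midsurface. Such a model may be postulated, or deduced from an ansatz through the thickness as in \cite{GBLN}. It may also be obtained as a $\Gamma$-limit when the thickness $h$ tends to zero. In classical nonlinear elasticity this leads to the membrane shell of Le Dret and Raoult \cite{LDR} and, for smaller energies, to bending theories \cite{FJM}.

In a Cosserat body \cite{Cosserat} the deformation is accompanied by an independent field of rotations. The isotropic, physically linear energy has six moduli. The shear modulus $\mu$, the Cosserat couple modulus $\mu_c$ and the bulk modulus $\kappa$ weigh the trace-free symmetric part, the skew part and the trace of the strain. Three moduli $a_1,a_2,a_3$ weigh the same parts of the curvature.

The membrane $\Gamma$-limit for flat Cosserat plates is due to Neff and Che{\l}mi\'nski \cite{NC}. Mohammadi Saem, Ghiba and Neff \cite[Theorem 7.1]{MGN} treated curved shells under the assumption
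\begin{equation}\label{pos}
\mu>0,\qquad \mu_c>0,\qquad \kappa>0,\qquad a_1>0,\qquad a_2>0,\qquad a_3>0 .
\end{equation}
Their limit is the sum of a homogenized membrane energy and a homogenized curvature energy. The latter is computed in detail in \cite{MBGN}, and Gastel and Neff \cite{GN} study regularity for the flat limit problem.

Assumption \eqref{pos} excludes several parameter sets which have been proposed on physical grounds. The value $\mu_c=0$ is advocated in \cite{NC}. That paper also contains a $\Gamma$-convergence result for $\mu_c=0$, for flat plates and a different, coercive curvature energy. The conformally invariant curvature energy, $a_2=a_3=0$, is proposed by Jeong and Neff \cite{JN}. The symmetric one, $a_2=0$, is used in \cite{NHJ} to derive the Reissner--Mindlin plate from the linear Cosserat model.

In this paper we remove \eqref{pos}. We keep the quadratic energy, the $C^2$ midsurface and the strong $L^2$ topology of \cite{MGN}. Theorem \ref{main} gives the following picture.
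\begin{itemize}
\item If $a_1a_2>0$ and $\mu\mu_c>0$, the limit of \cite{MGN} persists, also for $\kappa=0$ or $a_3=0$.
\item If $a_1a_2>0$ and $\mu\mu_c=0$, the same energy density appears on the largest space on which it makes sense. The midsurface deformation need not be weakly differentiable.
\item If $a_1a_2=0$, the limit has no curvature term. The membrane term survives if $\mu\mu_c\kappa>0$, and otherwise the limit is zero.
\end{itemize}
States which depend on the thickness variable are excluded from the limit exactly when the Legendre--Hadamard condition holds.

The main difficulty for $\mu_c=0$ is the recovery sequence. The rotation is only in $H^1$, so mollification approximates the strain only in $L^1$, while the energy requires $L^2$. We cancel the error by corrugating the deformation and the rotation together, in the spirit of Nash \cite{Nash}. The loss of the curvature term comes from Runge's approximation theorem. The cases $\kappa=0$ and $a_3=0$ require Korn inequalities which are uniform over rotation fields of bounded energy. We deduce them from a theorem of Bourgain and Brezis \cite{BB}.

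Sections \ref{s:not} and \ref{s:model} fix the notation and the three-dimensional problem. Section \ref{s:coer} contains the estimates which replace pointwise coercivity. The limit energies are constructed in Section \ref{s:lim}, and the main theorem is stated and proved in Section \ref{s:main}. Section \ref{s:min} deals with minimal energies, equi-coercivity and loads, and Section \ref{s:comp} with related models. Two calculations are placed in the Appendix.

\section{Notation}\label{s:not}

We write $\ip{\cdot,\cdot}$ and $|\cdot|$ for the Euclidean product and norm of vectors and matrices, and $\id$ for the $3\times3$ identity. The symmetric, skew and trace-free parts of a matrix are $\sym X$, $\skw X$ and $\dev X$. We put $\Anti(v)w=v\times w$ and denote the inverse of $\Anti$ by $\axl$. The operator $\Curl$ acts on rows. Greek indices take the values $1,2$ and are summed when repeated.

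The $L^p$ norm over the domain of a function is $\|\cdot\|_p$, and $\|\cdot\|=\|\cdot\|_2$. A set $S$ has measure $|S|$ and indicator function $1_S$. Functions in $C^k(\overline\omega)$ are restrictions of functions in $C^k(\R^2)$. The constants $c,C>0$ may change from line to line. We use the elementary properties of $\Gamma$-convergence as presented in \cite{DM}.

\section{The three-dimensional Cosserat model on a thin curved domain}\label{s:model}

\subsection{The reference configuration}

Let $\omega\subset\R^2$ be a bounded Lipschitz domain. Let $y_0\in C^2(\overline\omega,\R^3)$ be injective on $\omega$, with $\partial_1y_0\times\partial_2y_0\neq0$ on $\overline\omega$, and let $n$ be the corresponding unit normal. The shell is the union of the surfaces $y_t=y_0+t\,n$, $|t|<h/2$. We put
\[
G_t=(\nabla y_t\,|\,n),\qquad J_t=\det G_t,\qquad g_t^\alpha=G_t^{-T}e_\alpha,\qquad g^\alpha=g_0^\alpha .
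\]
Throughout, $|t|$ and $h$ are so small that $J_t\geq c$. The vectors $g_t^\alpha$ are orthogonal to $n$, and $G_t^{-T}e_3=n$. The fields $n$ and $g^\alpha$ are of class $C^1$. We further set
\[
\A=\id-n\otimes n,\qquad X^\parallel=\A X\A,\qquad \devs X=X-\tfrac12(\tr X)\A,\qquad \nabla_tu=\partial_\alpha u\otimes g_t^\alpha .
\]

Let $\gamma\subset\partial\omega$ be relatively open, with $\overline\gamma\setminus\gamma$ finite. We have $J_tg_t^1=\partial_2y_t\times n$ and $J_tg_t^2=n\times\partial_1y_t$. Approximating $y_t$ in $C^1$ by smooth maps shows that, as distributions,
\[
\partial_\alpha(J_tg_t^\alpha)=r_t:=\partial_2y_t\times\partial_1n+\partial_2n\times\partial_1y_t .
\]
Consequently, if $u\in H^1(\omega,\R^3)$ vanishes on $\gamma$ and $\Psi\in H^1(\omega,\R^{3\times3})$ vanishes on $\partial\omega\setminus\gamma$, then
\begin{equation}\label{parts}
\int_\omega\ip{\nabla_tu,\Psi}J_t\,dx=-\int_\omega\ip{u,\Div_t\Psi}\,dx,\qquad
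\Div_t\Psi:=J_t(\partial_\alpha\Psi)g_t^\alpha+\Psi r_t .
\end{equation}

\subsection{The family of rescaled functionals}

For $p=(p_1,p_2,p_3)\in[0,\infty)^3$ let
\[
W_p(X)=p_1|\dev\sym X|^2+p_2|\skw X|^2+p_3(\tr X)^2 .
\]
The strain energy and the curvature energy are
\[
\Wm=W_{(\mu,\,\mu_c,\,\kappa/2)},\qquad \Wc=W_{(a_1,a_2,a_3)},\qquad \mu,\mu_c,\kappa,a_1,a_2,a_3\geq0 .
\]
The prefactor $\mu L_c^2$ of \cite{MGN} and numerical factors are absorbed in the $a_i$. For a unit vector $e$,
\begin{equation}\label{rankone}
W_p(v\otimes e)=\tfrac12(p_1+p_2)|v\times e|^2+(\tfrac23p_1+p_3)\ip{v,e}^2 .
\end{equation}
So the two energies satisfy the strict Legendre--Hadamard condition if and only if
\begin{equation}\label{LH}
\mu+\mu_c>0,\qquad \mu+\kappa>0,\qquad a_1+a_2>0,\qquad a_1+a_3>0 .
\end{equation}

We rescale by $t=hs$ to the domain $\Omega=\omega\times I$, where $I=(-\frac12,\frac12)$. Let
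\[
\cX=L^2(\Omega,\R^3)\times L^2(\Omega,\SO(3))
\]
carry the strong topology, and let $\cX_\omega$ consist of the pairs which do not depend on $s$. For a deformation $\varphi$ and an elastic microrotation $Q$ we put $k_i=\axl(Q^T\partial_iQ)$, with $\partial_3=\partial_s$. The stretch tensor and the wryness tensor are
\[
U_h=Q^T(\partial_1\varphi\,|\,\partial_2\varphi\,|\,h^{-1}\partial_s\varphi)\,G_{hs}^{-1},\qquad
\Gamma_h=(k_1\,|\,k_2\,|\,h^{-1}k_3)\,G_{hs}^{-1}.
\]
Fix $m_d,n_d\in H^1(\omega,\R^3)$. If $\varphi$ and $Q$ are of class $H^1$ and $\varphi=m_d+hs\,n_d$ on $\gamma\times I$, we define
\begin{equation}\label{Jh}
\cJ_h(\varphi,Q)=\int_\Omega\big[\Wm(U_h-\id)+\Wc(\Gamma_h)\big]J_{hs}\,dx\,ds .
\end{equation}
Elsewhere in $\cX$ we put $\cJ_h=+\infty$.

A clamped edge corresponds to $(m_d,n_d)=(y_0,n)$. In \cite{MGN} the boundary datum does not depend on $h$. Under \eqref{pos}, bounded energies then force its trace to be independent of $s$, which is the case $n_d=0$.

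For fields on $\omega$ we introduce the shell strain and the shell curvature
\[
\cE_t(m,Q)=Q^T\nabla_tm-\A,\qquad \cK_t(Q)=k_\alpha\otimes g_t^\alpha .
\]
Both annihilate $n$. On each slice $\omega\times\{s\}$,
\begin{equation}\label{split}
U_h-\id=\cE_{hs}(\varphi,Q)+(h^{-1}Q^T\partial_s\varphi-n)\otimes n,\qquad
\Gamma_h=\cK_{hs}(Q)+h^{-1}k_3\otimes n .
\end{equation}

\section{Coercivity estimates for semi-definite energies}\label{s:coer}

We use the compatibility condition for the wryness tensor, see e.g.\ \cite{LNO}. For a rotation field $Q\in H^1$ in two or three variables and a vector field $\Psi\in H^1_0\cap L^\infty$,
\begin{equation}\label{MC}
\int\big(\ip{k_j,\partial_i\Psi}-\ip{k_i,\partial_j\Psi}\big)=\int\ip{k_i\times k_j,\Psi}.
\end{equation}
To see this, insert $Y=Q\Anti(\Psi)\in H^1_0$ in $\int(\ip{\partial_jQ,\partial_iY}-\ip{\partial_iQ,\partial_jY})=0$. In three variables, \eqref{MC} says that $\Gamma=(k_1|k_2|k_3)$ satisfies $\Curl\Gamma=-\Cof\Gamma$.

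\subsection{Korn inequalities without control of the trace}

Bourgain and Brezis \cite{BB} proved the following. If $U\subset\R^2$ is a bounded Lipschitz domain and $g\in L^2(U)$ has mean zero, then there is $\psi\in H^1_0\cap L^\infty(U,\R^2)$ with
\begin{equation}\label{BB}
\dv\psi=g,\qquad \|\nabla\psi\|+\|\psi\|_\infty\leq C_U\|g\| .
\end{equation}
By scaling, $C_U$ is invariant under translations and dilations of $U$.

Let $\|\sigma\|_*$ be the supremum of $\int_\omega\sigma\eta$ over $\eta\in C^1_c(\omega)$ with $\|\eta\|_{C^1}\leq1$. The next proof splits a critical coefficient into finitely many small pieces, a device known from elliptic equations with drift \cite{BM}.

\begin{lemma}\label{scalar}
Let $\sigma,f,b\in L^2(\omega)$ with $f,b\geq0$ and $\|b\|\leq M$. Assume that
\[
\Big|\int_\omega\sigma\dv\psi\Big|\leq\int_\omega\big(f|\nabla\psi|+b\,(|\sigma|+f)|\psi|\big)
\qquad\text{for all }\psi\in H^1_0\cap L^\infty(\omega,\R^2).
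\]
Then $\|\sigma\|\leq C_M(\|f\|+\|\sigma\|_*)$, where $C_M$ depends only on $M$ and $\omega$.
\end{lemma}

\begin{proof}
The domain $\omega$ is a finite union of Lipschitz domains, each star-shaped with respect to a disc \cite[Section 1.1]{Mazya}. Let $U$ be one of them and $B$ its disc. For $x_0\in B$ and $0<r\leq1$, the sets $U_r=x_0+r(U-x_0)$ increase to $U$. Let $\sigma_r$ be the mean of $\sigma$ on $U_r$. Applying \eqref{BB} to $\sigma-\sigma_r$ gives
\[
\|\sigma-\sigma_r\|_{L^2(U_r)}\leq C_U\Big((1+M)\|f\|+\int_{U_r}b|\sigma|\Big).
\]
By rescaling a fixed function we find $\eta_r\in C^1_c(U_r)$ with integral one, $\|\eta_r\|\leq C/r$ and $\|\eta_r\|_{C^1}\leq C/r^3$. Since $\sigma_r=\int\sigma\eta_r-\int(\sigma-\sigma_r)\eta_r$, it follows that
\begin{equation}\label{sweep}
\|\sigma\|_{L^2(U_r)}\leq C_1\Big((1+M)\|f\|+r^{-2}\|\sigma\|_*+\int_{U_r}b|\sigma|\Big),
\end{equation}
where $C_1$ depends only on $U$. Put $\delta=1/(2C_1)$.

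The average of $\int_{U_r}b^2$ over $x_0\in B$ is at most $Cr^2M^2$. Hence there are $r_0\in(0,1)$, depending only on $M$, $U$ and $B$, and a point $x_0$ with $\|b\|_{L^2(U_{r_0})}\leq\delta$. As $\int_{U_r}b^2$ is continuous in $r$, we can choose $r_0<r_1<\dots<r_l=1$ with $l\leq1+M^2/\delta^2$ and $\|b\|_{L^2(U_{r_i}\setminus U_{r_{i-1}})}\leq\delta$.

Let $N_i=\|\sigma\|_{L^2(U_{r_i})}$ and $N_{-1}=0$. For $r=r_i$ the integral in \eqref{sweep} is at most $MN_{i-1}+\delta N_i$. Therefore
\[
N_i\leq2C_1\big((1+M)\|f\|+r_0^{-2}\|\sigma\|_*+MN_{i-1}\big),\qquad i=0,\dots,l,
\]
and iteration proves the claim.
\end{proof}

\begin{proposition}\label{korn}
Let $Q\in H^1(\omega,\SO(3))$ and $m\in H^1(\omega,\R^3)$. For $\eta\in C^1_c(\omega)$ with $\|\eta\|_{C^1}\leq1$,
\begin{equation}\label{interior}
\|\eta\tr\cK_t(Q)\|\leq C\big(1+\|\devs\cK_t(Q)\|\big).
\end{equation}
Moreover, for each $M$ there are $C_M,t_M>0$, independent of $m$ and $Q$, such that for $|t|\leq t_M$:
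\begin{itemize}
\item[(a)] if $\|\devs\cK_t(Q)\|\leq M$, then $\|\nabla Q\|\leq C_M$;
\item[(b)] if $\|\nabla Q\|\leq M$, then $\|\nabla m\|\leq C_M\big(\|\devs(Q^T\nabla_tm)\|+\|m\|\big)$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $\cK_t=\sigma\A+D$ with $D=\devs\cK_t$. Then $k_\alpha=(\sigma\A+D)\partial_\alpha y_t$, so that
\begin{equation}\label{cross}
|k_1\times k_2-\sigma^2J_t\,n|\leq C|D|(|\sigma|+|D|).
\end{equation}
The choice $\Psi=\eta^2n$ in \eqref{MC} gives
\[
\int_\omega\eta^2\sigma^2\leq C\int_\omega(|\eta|+\eta^2|D|)(|\sigma|+|D|).
\]
Young's inequality yields \eqref{interior}. In particular, $\|\sigma\|_*\leq C(1+\|D\|)$.

For $\psi\in H^1_0\cap L^\infty(\omega,\R^2)$ let $\Psi=\psi_1g^2-\psi_2g^1$. Any vectors of the form $v_\alpha=(\sigma\A+D)\partial_\alpha y_t$ satisfy
\begin{equation}\label{tang}
\big|\ip{v_2,\partial_1\Psi}-\ip{v_1,\partial_2\Psi}-\sigma\dv\psi\big|
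\leq C(|D|+|t||\sigma|)|\nabla\psi|+C(|\sigma|+|D|)|\psi| .
\end{equation}
Take $v_\alpha=k_\alpha$. Since $\ip{\Psi,n}=0$, the term $\sigma^2J_tn$ in \eqref{cross} does not contribute to \eqref{MC}. So Lemma \ref{scalar} applies with $f=C(|D|+|t||\sigma|)$ and $b=C(1+|D|)$. It gives $\|\sigma\|\leq C_M(1+|t|\|\sigma\|)$, and (a) follows for small $|t|$.

For (b), write $Q^T\nabla_tm=\sigma\A+D$ in the same way and take $v_\alpha=Q^T\partial_\alpha m$. We have
\begin{equation}\label{curlm}
\int_\omega\big(\ip{\partial_2m,\partial_1(Q\Psi)}-\ip{\partial_1m,\partial_2(Q\Psi)}\big)=0 .
\end{equation}
Together with \eqref{tang}, this shows that Lemma \ref{scalar} applies with $f=C(|D|+|t||\sigma|)$ and $b=C(1+|\nabla Q|)$. Furthermore, $|\sigma-\ip{Qg^1,\partial_1m}|\leq f$, so an integration by parts gives $\|\sigma\|_*\leq C(\|f\|+(1+M)\|m\|)$. We again absorb $|t|\|\sigma\|$.
\end{proof}

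\subsection{Independence of the thickness variable}

\begin{proposition}\label{indep}
Assume \eqref{LH}. If $(\varphi_h,Q_h)\to(\varphi,Q)$ in $\cX$ along a sequence $h\to0$ and $\cJ_h(\varphi_h,Q_h)$ is bounded, then $(\varphi,Q)\in\cX_\omega$.
\end{proposition}

\begin{proof}
We first show that $\widehat\Gamma:=h\Gamma_h\to0$ in $L^2_{\rm loc}(\Omega)$. Write $\widehat\Gamma=\tau\id+\Anti(v)+D$, with $D$ symmetric and trace-free. The energy bound gives
\[
a_1\|D\|^2+a_2\|v\|^2+a_3\|\tau\|^2\leq Ch^2 .
\]
We also have
\[
\tr\Cof\widehat\Gamma=3\tau^2+|v|^2-\tfrac12|D|^2,\qquad
\ip{\Cof\widehat\Gamma,n\otimes n}=\tau^2+\ip{v,n}^2+O(|D||\widehat\Gamma|).
\]

Fix $\chi\in C_c^\infty(\Omega)$; the constants may now depend on $\chi$. For small $h$, the map $\xi=y_{hs}(x)$ is a $C^1$ change of variables near the support of $\chi$. The columns of $\Gamma_h$ are $\axl(Q_h^T\partial_{\xi_i}Q_h)$, so $\Curl_\xi\Gamma_h=-\Cof\Gamma_h$. We test this identity with $\chi^2\id$ and with $\chi^2n\otimes n$. Since $\nabla_\xi\chi=h^{-1}(\partial_s\chi)n+O(1)$ and $\nabla_\xi n=O(1)$,
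\[
\Curl_\xi(\chi^2\id)=-2h^{-1}\chi\,\partial_s\chi\Anti(n)+O(|\chi|),\qquad
\Curl_\xi(\chi^2n\otimes n)=O(|\chi|).
\]
Returning to $\Omega$, we obtain
\begin{align}
\Big|\int_\Omega\chi^2\big(3\tau^2+|v|^2-\tfrac12|D|^2\big)J_{hs}\Big|&\leq C\|\chi\ip{v,n}\|+Ch\|\chi\widehat\Gamma\|,\label{cof1}\\
\|\chi\ip{v,n}\|^2&\leq C(h+\|D\|)\|\chi\widehat\Gamma\|.\label{cof2}
\end{align}
Let $a_1>0$, so that $\|D\|\leq Ch$. Then \eqref{cof1} shows that $\|\chi\widehat\Gamma\|$ is bounded. Next, \eqref{cof2} gives $\|\chi\ip{v,n}\|\to0$. Using \eqref{cof1} again, we get $\|\chi\widehat\Gamma\|\to0$. If $a_1=0$, then $\|v\|+\|\tau\|\leq Ch$ by \eqref{LH}, and \eqref{cof1} alone gives this conclusion.

Thus $\partial_sQ_h\to0$ and $h\,\partial_\alpha Q_h\to0$ in $L^2_{\rm loc}(\Omega)$. In particular, $\partial_sQ=0$.

Write $\Wm(X)=\ip{\mathbb LX,X}$ with $\mathbb L$ symmetric. By the energy bound, $\mathbb L(hU_h)\to0$ in $L^2$. Let $w\in C_c^1(\Omega,\R^3)$ and $\Phi=\mathbb L(w\otimes n)$. By \eqref{parts},
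\[
\int_\Omega\ip{hU_h,\Phi}J_{hs}
=-\int_\Omega\big\langle\varphi_h,\;h\Div_{hs}(Q_h\Phi)+\partial_s(J_{hs}Q_h\Phi n)\big\rangle .
\]
In the limit this becomes $\int_\Omega J_0\ip{Q^T\varphi,\partial_s(\Phi n)}=0$. By \eqref{LH}, the linear map $w\mapsto\mathbb L(w\otimes n)n$ is positive definite, and its coefficients are $C^1$. Hence $\Phi n$ is an arbitrary element of $C^1_c(\Omega,\R^3)$, and $\partial_s(Q^T\varphi)=0$.
\end{proof}

\section{Construction of the limit energies}\label{s:lim}

\subsection{The homogenized membrane and curvature energies}

For $Xn=0$ we put $W_p^{\rm hom}(X)=\min_{d\in\R^3}W_p(X+d\otimes n)$. Appendix \ref{app1} shows that
\begin{equation}\label{hom}
W_p^{\rm hom}(X)=p_1|\devs\sym X^\parallel|^2+p_2|\skw X^\parallel|^2+\frac{9p_1p_3}{4p_1+6p_3}(\tr X)^2+\frac{2p_1p_2}{p_1+p_2}|X^Tn|^2,
\end{equation}
where $0/0:=0$. A minimizer $d$ can be chosen linear in $X$ and continuous in $n$. In particular,
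\begin{equation}\label{homcoer}
W_p^{\rm hom}(X)\geq c|\devs X|^2\ \text{ if }p_1p_2>0,\qquad
W_p^{\rm hom}(X)\geq c|X|^2\ \text{ if }p_1p_2p_3>0 .
\end{equation}
We define
\[
\cM_t(m,Q)=\int_\omega\Wm^{\rm hom}(\cE_t(m,Q))J_t\,dx,\qquad
\cC_t(Q)=\int_\omega\Wc^{\rm hom}(\cK_t(Q))J_t\,dx,\qquad \cF_t=\cM_t+\cC_t .
\]
Note that $\cM_t$ makes sense for every measurable $Q$. The usual admissible sets are
\[
H^1_d=\{m\in H^1(\omega,\R^3):m=m_d\text{ on }\gamma\},\qquad \cA=H^1_d\times H^1(\omega,\SO(3)).
\]
By \eqref{split}, every pair of finite energy satisfies
\begin{equation}\label{slice}
\cJ_h(\varphi,Q)\geq\int_I\cF_{hs}\big(\varphi(\cdot,s),Q(\cdot,s)\big)\,ds .
\end{equation}

\subsection{The weak membrane strain}

Let $\mu\mu_c=0$. Then the transverse shear term in $\Wm^{\rm hom}$ is absent. We define an orthogonal projection $P=P(x)$ of $\R^{3\times3}$, of class $C^1$ in $x$, by
\[
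PX=\begin{cases}
\sym X^\parallel&\text{if }\mu>0,\ \mu_c=0,\ \kappa>0,\\
\devs\sym X^\parallel&\text{if }\mu>0,\ \mu_c=0,\ \kappa=0,\\
\skw X^\parallel&\text{if }\mu=0,\ \mu_c>0,\\
0&\text{if }\mu=\mu_c=0 .
\end{cases}
\]
For $Xn=0$, formula \eqref{hom} gives
\begin{equation}\label{Pcoer}
c|PX|^2\leq\Wm^{\rm hom}(X)=\Wm^{\rm hom}(PX)\leq C|PX|^2 .
\end{equation}
The idea of reading the in-plane strain as a distribution when $\mu_c=0$ goes back to \cite{NC}. We include the boundary condition in the definition.

\begin{definition}\label{weakdef}
The set $\cA_{\rm w}$ consists of the pairs $(m,Q)\in L^2(\omega,\R^3)\times H^1(\omega,\SO(3))$ for which there is $Z\in L^2(\omega,\R^{3\times3})$ with
\begin{equation}\label{weak}
\int_\omega\ip{Z,\Phi}J_0\,dx=-\int_\omega\ip{m-m_d,\Div_0(Q\,P\Phi)}\,dx
\end{equation}
for all $\Phi\in C^1(\overline\omega,\R^{3\times3})$ which vanish near $\partial\omega\setminus\gamma$. For such pairs we put
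\[
\cE_{\rm w}(m,Q)=Z+P\cE_0(m_d,Q),\qquad
\cM_{\rm w}(m,Q)=\int_\omega\Wm^{\rm hom}(\cE_{\rm w}(m,Q))J_0\,dx .
\]
\end{definition}

The field $Z$ is unique and satisfies $PZ=Z$. By \eqref{parts}, $\cA\subset\cA_{\rm w}$ and $\cM_{\rm w}=\cM_0$ on $\cA$. As an example, take a flat plate, $Q=\id$ and $\mu\kappa>0=\mu_c$. Then \eqref{weak} says that the first two components of $m-m_d$ lie in $H^1$ and vanish on $\gamma$. The third component is an arbitrary $L^2$ function.

\section{$\Gamma$-convergence of the rescaled energies}\label{s:main}

\begin{theorem}\label{main}
Let $\omega,y_0,\gamma,m_d,n_d$ be as in Section \ref{s:model}, and let $\mu,\mu_c,\kappa,a_1,a_2,a_3\geq0$. Define $\cJ_0$ by
\[
\begin{array}{c|ll|c|c}
\text{case}&\multicolumn{2}{c|}{\text{moduli}}&\cJ_0(m,Q)&\text{domain}\\ \hline
{\rm(I)}&a_1a_2>0,&\mu\mu_c>0&\cM_0(m,Q)+\cC_0(Q)&\cA\\
{\rm(II)}&a_1a_2>0,&\mu\mu_c=0&\cM_{\rm w}(m,Q)+\cC_0(Q)&\cA_{\rm w}\\
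{\rm(III)}&a_1a_2=0,&\mu\mu_c\kappa>0&\cM_0(m,Q)&H^1_d\times L^2(\omega,\SO(3))\\
{\rm(IV)}&a_1a_2=0,&\mu\mu_c\kappa=0&0&\cX_\omega
\end{array}
\]
and by $\cJ_0=+\infty$ elsewhere in $\cX$. Then, in the strong topology of $\cX$:
\begin{itemize}
\item[(a)] at every point of $\cX_\omega$ the $\Gamma$-limit of $\cJ_h$ as $h\to0$ exists and equals $\cJ_0$;
\item[(b)] if \eqref{LH} holds, then $\cJ_h$ $\Gamma$-converges to $\cJ_0$ on all of $\cX$;
\item[(c)] if \eqref{LH} fails, then the upper $\Gamma$-limit is finite at some point of $\cX\setminus\cX_\omega$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) is proved in the four steps below. Part (b) follows from (a) and Proposition \ref{indep}.

If \eqref{LH} fails, then by \eqref{rankone} one of the two energies vanishes at $v\otimes n$, for $v=n$ or $v=\partial_1y_0$. Being a non-negative quadratic form, it is unchanged when multiples of $v\otimes n$ are added to its argument. If this energy is $\Wm$, take $\varphi_h=m_d+hs\,n_d+s\eta v$ and $Q=\id$, where $0\neq\eta\in C_c^1(\omega)$. If it is $\Wc$, take $\varphi_h=m_d+hs\,n_d$ and $Q=\exp(s\Anti v)$. In both cases the energies are bounded and the limit depends on $s$. This proves (c).
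\end{proof}

\subsection{Step 1: the lim-inf inequality}

\begin{lemma}
If $h_j\to0$ and $(\varphi_j,Q_j)\to(m,Q)\in\cX_\omega$, then $\cJ_0(m,Q)\leq\liminf_j\cJ_{h_j}(\varphi_j,Q_j)$.
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that the energies are finite and converge to the lower limit, and that almost every slice converges to $(m,Q)$ in $L^2(\omega)$. By \eqref{slice} and Fatou's lemma, the following claim suffices. Let $t_j\to0$, and let $(m_j,Q_j)$ be $H^1$ fields on $\omega$ which converge to $(m,Q)$ in $L^2$, with $m_j=m_d+t_jn_d$ on $\gamma$. Then
\[
\cJ_0(m,Q)\leq\liminf_j\cF_{t_j}(m_j,Q_j).
\]
We may assume that the right-hand side is a finite limit. The densities are convex, and $J_{t_j}\to J_0$ and $g_{t_j}^\alpha\to g^\alpha$ uniformly. So we only have to identify the weak $L^2$ limits of the strains. In case (IV) there is nothing to prove.

In cases (I) and (II), \eqref{homcoer} and Proposition \ref{korn}(a) give $Q_j\rightharpoonup Q$ in $H^1$. Hence $\cK_{t_j}(Q_j)\rightharpoonup\cK_0(Q)$.

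In cases (I) and (III), the sequence $m_j$ is bounded in $H^1$. This follows from \eqref{homcoer}, combined in case (I) with Proposition \ref{korn}(b). Thus $m\in H^1_d$. Since $Q_j$ converges boundedly in measure, $\cE_{t_j}(m_j,Q_j)\rightharpoonup\cE_0(m,Q)$.

In case (II), put $u_j=m_j-m_d-t_jn_d$ and $Z_j=P(Q_j^T\nabla_{t_j}u_j)$. Then
\[
P\cE_{t_j}(m_j,Q_j)-Z_j\to P\cE_0(m_d,Q)\quad\text{in }L^2 .
\]
By \eqref{Pcoer}, a subsequence of $Z_j$ has a weak limit $Z$. For $\Phi$ as in Definition \ref{weakdef}, formula \eqref{parts} gives
\[
\int_\omega\ip{Z_j,\Phi}J_{t_j}=-\int_\omega\ip{u_j,\Div_{t_j}(Q_jP\Phi)} .
\]
Here $u_j\to m-m_d$ strongly and $\Div_{t_j}(Q_jP\Phi)\rightharpoonup\Div_0(QP\Phi)$ weakly in $L^2$. This proves \eqref{weak}. Hence $(m,Q)\in\cA_{\rm w}$ and $P\cE_{t_j}(m_j,Q_j)\rightharpoonup\cE_{\rm w}(m,Q)$.
\end{proof}

\subsection{Step 2: recovery sequences in case (I)}

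Let $\cJ''$ be the upper $\Gamma$-limit along an arbitrary sequence $h\to0$. It is lower semicontinuous on $\cX$. We have to show that $\cJ''\leq\cJ_0$. The next lemma settles case (I). Its ansatz is that of \cite{NC,MGN}.

\begin{lemma}\label{recovery}
For all non-negative moduli, $\cJ''\leq\cF_0$ on $\cA$.
\end{lemma}

\begin{proof}
Let $(m,Q)\in\cA$ and $d,\vartheta\in C_c^1(\omega,\R^3)$. The pair
\[
\varphi_h=m+hs(n_d+d),\qquad Q_h=Q\exp(hs\Anti\vartheta)
\]
satisfies the boundary condition and converges to $(m,Q)$. By \eqref{split}, strongly in $L^2(\Omega)$,
\[
U_h-\id\to\cE_0(m,Q)+\big(Q^T(n_d+d)-n\big)\otimes n,\qquad \Gamma_h\to\cK_0(Q)+\vartheta\otimes n .
\]
So $\cJ''(m,Q)$ is at most the energy of these two limits. That energy is continuous in $(d,\vartheta)\in L^2\times L^2$, and its minimum over this space is $\cF_0(m,Q)$. We conclude by density.
\end{proof}

\subsection{Step 3: recovery sequences in case (II)}

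In this subsection $\mu\mu_c=0$. We first approximate the strain in $L^1$.

\begin{lemma}\label{density}
For $(m,Q)\in\cA_{\rm w}$ there are $m_j\in H^1_d$ with $m_j\to m$ in $L^2$ and $P\cE_0(m_j,Q)\to\cE_{\rm w}(m,Q)$ in $L^1$.
\end{lemma}

\begin{proof}
The first order operator $Lw=J_0P\nabla_0w$ has $C^1$ coefficients, which we extend to $C^1_c(\R^2)$. For smooth $w$,
\begin{equation}\label{gauge}
J_0P\big(Q^T\nabla_0(Qw)\big)=Lw+J_0P\big((k_\alpha\times w)\otimes g^\alpha\big).
\end{equation}
Now put $w=Q^T(m-m_d)\in L^2$ and $Y=J_0Z-J_0P((k_\alpha\times w)\otimes g^\alpha)\in L^1$. By the product rule, \eqref{weak} reads
\begin{equation}\label{weakL}
\int_\omega\ip{Y,\Phi}=\int_\omega\ip{w,L^*\Phi}
\end{equation}
for the same test fields, where $L^*\Phi=-\Div_0(P\Phi)$ is the formal adjoint. It suffices to find $w_j\in C^\infty(\overline\omega,\R^3)$, vanishing on $\gamma$, with $w_j\to w$ in $L^2$ and $Lw_j\to Y$ in $L^1$. Indeed, by \eqref{gauge} we can then take $m_j=m_d+Qw_j$.

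For smooth $\chi$, the pair $(\chi w,\ \chi Y+J_0P(w\otimes g^\alpha\partial_\alpha\chi))$ again satisfies \eqref{weakL}. Let $\chi$, with values in $[0,1]$, vanish near a point of $\overline\gamma\setminus\gamma$ and equal one outside the disc $B_\delta$ around it, with $|\nabla\chi|\leq C/\delta$. The additional term has $L^1$ norm at most $C\|w\|_{L^2(\omega\cap B_\delta)}$, which tends to zero with $\delta$. So we may assume that $w$ and $Y$ vanish near the finite set $\overline\gamma\setminus\gamma$.

By a partition of unity we may further assume that their supports are compact subsets of an open set $V$ of one of two kinds. Either $V\subset\omega$, or $V$ is a Lipschitz chart of $\partial\omega$ with $V\cap\partial\omega\subset\gamma$ or $V\cap\overline\gamma=\emptyset$. We extend $w$ and $Y$ by zero and choose a mollifier $\varrho$ as follows.
\begin{itemize}
\item If $V\subset\omega$, any mollifier will do.
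\item If $V\cap\partial\omega\subset\gamma$, then $Lw=Y$ on $\R^2$ as distributions. Take $\varrho$ supported in a small disc around the inward direction of the chart. Then $\varrho_\delta*w$ has compact support in $\omega$ for small $\delta$.
\item If $V\cap\overline\gamma=\emptyset$, take the outward direction instead. Then the convolution on $\overline\omega$ uses only values in $\omega$.
\end{itemize}
In each case, for small $\delta$, the function $\varrho_\delta*w$ vanishes on $\gamma$, and $\varrho_\delta*(Lw)=\varrho_\delta*Y$ on $\omega$. Friedrichs' lemma \cite{Friedrichs} states that $L(\varrho_\delta*w)-\varrho_\delta*(Lw)\to0$ in $L^2(\R^2)$ whenever $w\in L^2(\R^2)$ and the coefficients of $L$ are in $C^1_c$. Hence $L(\varrho_\delta*w)\to Y$ in $L^1(\omega)$.
\end{proof}

The error is removed with the help of a periodic cell problem, which is solved in Appendix \ref{app2}. Let $\Pi=\sym$ if $\mu_c=0$, and $\Pi=\skw$ otherwise.

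\begin{lemma}\label{cell}
The space $\Pi\R^{2\times2}$ has a basis whose elements $D$ have the following property. There are a real trigonometric polynomial $v$ on $\R^2$ and $\R^2$-valued trigonometric polynomials $\theta[B,q]$ and $z[B,q]$, depending linearly on $(B,q)\in\R^{2\times2}\times\R$, such that
\begin{equation}\label{celleq}
\Pi\big(\nabla z+v\,(B+\nabla\theta)\big)=qD\qquad\text{on }\R^2 .
\end{equation}
\end{lemma}

Below, $v$ is a displacement along the director $Qn$, $\theta$ is a tilt of the director, and $z$ is an in-plane displacement. The matrix $B$ is the curvature of the unperturbed director. It is only square integrable, so its contribution cannot be treated as an error term.

\begin{proposition}\label{corr}
Let $\mu\mu_c=0$ and $(m,Q)\in\cA$. Let $H=PH\in L^2(\omega,\R^{3\times3})$ vanish outside a measurable set $S\subset\omega$. For all $\Lambda,\eps>0$ there is $(m',Q')\in\cA$ with $\|Q'-Q\|_\infty\leq\eps$, $|\{m'\neq m\}\setminus S|\leq\eps$ and
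\begin{align*}
\|P\cE_0(m',Q')-P\cE_0(m,Q)-H\|&\leq\eps,\\
\|m'-m\|&\leq C\Lambda\|H\|_1^{1/2}+\eps,\\
\|\nabla Q'-\nabla Q\|&\leq C\Lambda^{-1}\|H\|_1^{1/2}+C\big\|1+|\nabla Q|\big\|_{L^2(S)}+\eps .
\end{align*}
The constant $C$ depends only on $y_0$.
\end{proposition}

\begin{proof}
We use the covariant components $[X]=(\nabla y_0)^TX\,\nabla y_0\in\R^{2\times2}$. They satisfy $|PX|\leq C|\Pi[X]|$ and $\Pi[H]=[H]$. Put
\[
\ell(m,Q)=\Pi[Q^T\nabla_0m]=\Pi\big((Q\nabla y_0)^T\nabla m\big).
\]
We have to change $\ell$ by $[H]$, up to a small error in $L^2$. We expand $[H]$ in the basis of Lemma \ref{cell} and add the at most three terms one after the other. Each step increases $\|1+|\nabla Q|\|_{L^2(S)}$ by at most the $L^2$ norm of the change of $\nabla Q$, so the estimates add up as required. It therefore suffices to add a single term $fD$, with $|f|\leq C|H|$.

Let $\delta>0$. Choose an open set $U$ with $S\subset U\subset\omega$ and $\|1+|\nabla Q|\|_{L^2(U\setminus S)}\leq\delta$. Approximating $\Lambda|f|^{1/2}$ and $\Lambda^{-1}|f|^{1/2}\operatorname{sign}f$ in $L^4$, we find $\rho,q\in C_c^\infty(U)$ with
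\[
\|\rho q-f\|\leq\delta,\qquad \|\rho\|\leq\Lambda\|f\|_1^{1/2}+\delta,\qquad \|q\|\leq\Lambda^{-1}\|f\|_1^{1/2}+\delta .
\]
Let $B=(Q\nabla y_0)^T\nabla(Qn)$, so that $|B|\leq C(1+|\nabla Q|)$. Choose $\widetilde B\in C_c^\infty(U,\R^{2\times2})$ with
\[
(1+\|\rho\|_\infty)\|B-\widetilde B\|_{L^2(U)}\leq\delta .
\]
For $j\in\mathbb N$ define
\begin{gather*}
v^j(x)=v(jx),\qquad \theta^j(x)=\tfrac1j\,\theta[\widetilde B(x),q(x)](jx),\qquad z^j(x)=\tfrac1j\,z[\widetilde B(x),q(x)](jx),\\
R_j=\exp\Anti(n\times\theta^j_\alpha g^\alpha),\qquad Q_j=QR_j,\qquad m_j=m+\rho\,Q_j\big(v^jn+z^j_\alpha g^\alpha\big).
\end{gather*}
Then $(m_j,Q_j)\in\cA$, and $m_j=m$ outside $U$.

We let $j\to\infty$ with all other data fixed. Uniformly on $\omega$,
\[
R_j=\id+O(1/j),\qquad \partial_\beta R_j=\Anti(n\times\partial_\beta\theta^j_\alpha\,g^\alpha)+O(1/j).
\]
Since $(n\times g^\alpha)\times n=g^\alpha$, this gives
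\[
(Q_j\nabla y_0)^T\nabla(Q_jn)=B+\nabla\theta^j+O\big((1+|\nabla Q|)/j\big).
\]
The only term of order $j$ in $\nabla m_j$ is $Q_jn\otimes\nabla(\rho v^j)$. It is annihilated exactly by $(Q_j\nabla y_0)^T$. Therefore, with errors that tend to zero in $L^2$,
\begin{align*}
\ell(m_j,Q_j)&=\ell(m,Q)+\rho\,\Pi\big(\nabla z^j+v^j(B+\nabla\theta^j)\big)+o(1)\\
&=\ell(m,Q)+\rho qD+\rho v^j\,\Pi(B-\widetilde B)+o(1).
\end{align*}
The second line uses \eqref{celleq}. We conclude that
\begin{gather*}
\limsup_j\|\ell(m_j,Q_j)-\ell(m,Q)-fD\|\leq C\delta,\\
\limsup_j\|m_j-m\|\leq C\|\rho\|,\qquad
\limsup_j\|\nabla Q_j-\nabla Q\|\leq C(\|q\|+\|\widetilde B\|).
\end{gather*}
It remains to take $\delta$ small and then $j$ large.
\end{proof}

\begin{lemma}
In case {\rm(II)} we have $\cJ''\leq\cM_{\rm w}+\cC_0$ on $\cA_{\rm w}$.
\end{lemma}

\begin{proof}
Take $m_j$ from Lemma \ref{density} and put $H_j=\cE_{\rm w}(m,Q)-P\cE_0(m_j,Q)$. Then $H_j=PH_j\in L^2$ and $\|H_j\|_1\to0$. The sets $S_j=\{|H_j|>1\}$ satisfy
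\[
|S_j|\leq\|H_j\|_1,\qquad \|H_j\|_{L^2(\omega\setminus S_j)}^2\leq\|H_j\|_1 .
\]
Apply Proposition \ref{corr} to $(m_j,Q)$ and $1_{S_j}H_j$, with $\Lambda=1$ and $\eps=1/j$. Since $Q$ is fixed, $\|1+|\nabla Q|\|_{L^2(S_j)}\to0$. We obtain $(m_j',Q_j')\in\cA$ with
\[
m_j'\to m\ \text{ in }L^2,\qquad Q_j'\to Q\ \text{ in }H^1,\qquad P\cE_0(m_j',Q_j')\to\cE_{\rm w}(m,Q)\ \text{ in }L^2 .
\]
Hence $\cF_0(m_j',Q_j')\to\cM_{\rm w}(m,Q)+\cC_0(Q)$. Lemma \ref{recovery} and the lower semicontinuity of $\cJ''$ finish the proof.
\end{proof}

\subsection{Step 4: recovery sequences in cases (III) and (IV)}

\begin{proposition}\label{runge}
Let $a_1a_2=0$. For every $Q\in L^2(\omega,\SO(3))$ there are $Q_j\in C^1(\overline\omega,\SO(3))$ with $Q_j\to Q$ in $L^2$ and $\cC_0(Q_j)\to0$.
\end{proposition}

\begin{proof}
\emph{Reduction to the director.} Put $N=\Anti(n)$. If $R$ is a $C^1$ rotation field and $\nu=Rn$, then $R^T\partial_\alpha\nu=\axl(R^T\partial_\alpha R)\times n+\partial_\alpha n$. Hence $\cK_0(R)^\parallel=N(R^T\nabla_0\nu-\nabla_0n)$. The last term of \eqref{hom} is absent, so
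\begin{equation}\label{Cstar}
\cC_0(R)=\cC^*(\nu,R):=\int_\omega\Wc^{\rm hom}\big(N(R^T\nabla_0\nu-\nabla_0n)\big)J_0\,dx .
\end{equation}
The right-hand side contains no derivative of $R$ other than $\nabla\nu$.

Suppose that $\nu\in C^1(\overline\omega,\mathbb S^2)$ omits a point. Both the punctured sphere and the surface $y_0$ carry oriented orthonormal tangent frames of class $C^1$. So there is $R_*\in C^1(\overline\omega,\SO(3))$ with $R_*n=\nu$. Every measurable $R$ with $Rn=\nu$ has the form $R_*\exp(\phi N)$ with $\phi$ measurable. If we approximate $\phi$ almost everywhere by smooth functions, then $R$ and $\cC^*(\nu,R)$ are approximated too, by dominated convergence. It is therefore enough to find, for each small $\eps>0$, such a $\nu$ and a measurable $R$ with
\begin{equation}\label{goal}
Rn=\nu,\qquad \|R-Q\|^2+\cC^*(\nu,R)\leq C\eps .
\end{equation}

\emph{Construction of $\nu$.} There are finitely many disjoint closed squares $S_i\subset\omega$ with union $S$, rotations $R_i$ and a point $e\in\mathbb S^2$ such that
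\[
|\omega\setminus S|\leq\eps,\qquad \sum_i\|Q-R_i\|^2_{L^2(S_i)}\leq\eps,\qquad R_in\neq e\ \text{ on }S_i .
\]
Indeed, first approximate $Q$ by a field $\widetilde Q$ which is constant on each of finitely many disjoint open squares that almost fill $\omega$. For all but countably many $e$, the set $\{\widetilde Qn=e\}$ is null. Its complement in the squares is open, and we exhaust it by closed squares.

We use isothermal coordinates. The metric $(\nabla y_0)^T\nabla y_0$ has a $C^1$ Beltrami coefficient, which we extend with compact support and modulus less than one. The Beltrami equation with such a coefficient has a solution which is an orientation preserving $C^1$ diffeomorphism $\zeta:\R^2\to\mathbb C$, see \cite[Chapters 5 and 15]{AIM}. On $\overline\omega$ it is conformal for the metric. Let $\Sigma:\mathbb C\to\mathbb S^2\setminus\{e\}$ be an inverse stereographic projection which preserves orientation, the sphere being oriented by its outer normal. Its derivative is bounded independently of $e$.

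Choose $F\in C_c^\infty(\mathbb C,\mathbb C)$ with $\|\Sigma\circ F\circ\zeta-R_in\|_{C^1(S_i)}<\eps$ for all $i$. Then choose $\chi\in C_c^\infty(\mathbb C,[0,1])$, equal to one near $\zeta(S)$, with
\begin{equation}\label{dbar}
\int_{\omega\setminus S}|\chi\,\overline\partial F|^2\circ\zeta\,dx\leq\eps .
\end{equation}
The Cauchy transform of $\chi\overline\partial F$ is a smooth function $F_1$ with $\overline\partial F_1=\chi\overline\partial F$. Thus $F-F_1$ is holomorphic near $\zeta(S')$, where $S'$ is a union of slightly larger disjoint closed squares. The complement of $\zeta(S')$ is connected. By Runge's theorem, $F-F_1$ is a uniform limit of holomorphic polynomials on $\zeta(S')$, and hence a $C^1$ limit on $\zeta(S)$. For a suitable polynomial $F_2$, the function $f=F_1+F_2$ and the director $\nu=\Sigma\circ f\circ\zeta$ satisfy
\[
\|\nu-R_in\|_{C^1(S_i)}<\eps\ \text{ for all }i,\qquad \overline\partial f=\chi\overline\partial F .
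\]

\emph{Construction of $R$.} On $S_i$, let $R$ be $R_i$ followed by the smallest rotation which takes $R_in$ to $\nu$. There we have $|R-R_i|+|R^T\nabla_0\nu-\nabla_0n|\leq C\eps$.

On $\omega\setminus S$, consider $X=NR_*^T\nabla_0\nu$ as a linear map of the oriented plane $n^\perp$. Split it into its conformal part $X^+\in\operatorname{span}\{\A,N\}$ and its anticonformal part $X^-=\devs\sym X$. The map $X$ is the differential of $f$, composed on both sides with orientation preserving conformal maps of bounded norm. Hence $|X^-|\leq C|\overline\partial f|\circ\zeta$.

Passing from $R_*$ to $R=R_*\exp(\phi N)$ replaces $X$ by $\exp(-\phi N)X$. This preserves $|X^-|$ and rotates $X^+$ within $\operatorname{span}\{\A,N\}$. We choose $\phi$ measurably so that the new conformal part is a multiple of $N$ if $a_2=0$. Otherwise $a_1=0$, and we make it a multiple of $\A$. By \eqref{hom}, the conformal part then lies in the null space of $\Wc^{\rm hom}$. So on $\omega\setminus S$ the integrand in \eqref{Cstar} is at most $C(1+|\overline\partial f|^2\circ\zeta)$. Together with \eqref{dbar}, this proves \eqref{goal}.
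\end{proof}

For $m\in H^1_d$, the functional $\cM_0(m,\cdot)$ is continuous on $L^2(\omega,\SO(3))$. Lemma \ref{recovery}, Proposition \ref{runge} and lower semicontinuity therefore give
\begin{equation}\label{III}
\cJ''\leq\cM_0\quad\text{on }H^1_d\times L^2(\omega,\SO(3))\qquad\text{if }a_1a_2=0 .
\end{equation}
This settles case (III). For case (IV) we use an elementary version of Alberti's Lusin theorem for gradients \cite{Alberti}.

\begin{lemma}\label{lusin}
For $F\in L^2(\omega,\R^{3\times2})$ and $\eps>0$ there are $u\in C_c^\infty(\omega,\R^3)$ and an open set $S\subset\omega$ with
\[
|S|\leq\eps,\qquad \|u\|_\infty\leq\eps,\qquad \|\nabla u-F\|_{L^2(\omega\setminus S)}\leq\eps,\qquad \|\nabla u\|_1\leq C(\|F\|+\eps).
\]
\end{lemma}

\begin{proof}
Approximate $F$ within $\eps$ in $L^2$ by a finite sum $\sum_iF_i1_{S_i}$. Here the $S_i\subset\omega$ are disjoint open squares with centres $x_i$ and an arbitrarily small side $r$. Let $\chi_i\in C_c^\infty(S_i,[0,1])$ equal one on the concentric closed square $S_i'$ of side $(1-\delta)r$, with $|\nabla\chi_i|\leq C/(\delta r)$. Put $u=\sum_i\chi_iF_i(x-x_i)$ and $S=\bigcup_i(S_i\setminus S_i')$. Then $\int_{S_i}|\nabla u|\leq C|F_i|r^2$. The remaining estimates hold for small $r$ and $\delta$.
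\end{proof}

\begin{lemma}
In case {\rm(IV)} we have $\cJ''=0$ on $\cX_\omega$.
\end{lemma}

\begin{proof}
The set $\cA$ is dense in $\cX_\omega$, by Proposition \ref{runge}. In view of \eqref{III}, it suffices to approximate each $(m,Q)\in\cA$ in $\cX$ by pairs in $H^1_d\times L^2(\omega,\SO(3))$ along which $\cM_0\to0$.

If $\mu\mu_c=0$, we apply Proposition \ref{corr} with $H=-P\cE_0(m,Q)$ and $S=\omega$, and let $\Lambda=\eps\to0$.

Now let $\kappa=0$. By \eqref{hom}, for any pair $(m',Q')$,
\begin{equation}\label{conf}
\Wm^{\rm hom}(\cE_0(m',Q'))\leq C|\nabla m'-\sigma Q'\nabla y_0|^2\qquad\text{for every }\sigma\in\R .
\end{equation}
Apply Lemma \ref{lusin} with $F=-\nabla m$ and put $\widetilde m=m+u$. Then $\|\nabla\widetilde m\|_{L^2(\omega\setminus S)}\leq\eps$. Next, approximate $\nabla\widetilde m$ within $\eps$ in $L^2(S)$ by $\sum_iF_i1_{S_i}$, with finitely many disjoint squares $S_i\subset S$ centred at points $x_i$. After subdividing them, $|F_i||\nabla y_0-\nabla y_0(x_i)|\leq\eps$ on $S_i$.

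Every linear map from a plane to $\R^3$ can be written as $\sigma u_1\otimes v_1+\sigma'u_2\otimes v_2$, with orthonormal pairs $u_\alpha$ and $v_\alpha$ and with $\sigma\geq\sigma'\geq0$. Adding $\pm(\sigma^2-\sigma'^2)^{1/2}(u_1\times u_2)\otimes v_2$ turns it into $\sigma$ times an isometry. Hence there are $b_i\in\R^3$, unit vectors $\xi_i\in\R^2$ and rotations $R_i^\pm$ with
\[
F_i\pm b_i\otimes\xi_i=\sigma_iR_i^\pm\nabla y_0(x_i),\qquad |b_i|+|\sigma_i|\leq C|F_i| .
\]
On each $S_i$ put
\[
m'=\widetilde m+b_i\min\big\{\operatorname{dist}(\ip{\xi_i,x},\delta\mathbb Z),\ \operatorname{dist}(x,\partial S_i)\big\},
\]
and put $m'=\widetilde m$ elsewhere. At distance more than $\delta$ from $\partial S_i$, the added gradient is $\pm b_i\otimes\xi_i$. There we set $Q'=R_i^\pm$ and use \eqref{conf} with $\sigma=\sigma_i$. Everywhere else we set $Q'=Q$ and use $\sigma=0$. For small $\delta$ we obtain $\cM_0(m',Q')\leq C\eps^2$, $\|m'-m\|_\infty\leq2\eps$ and $|\{Q'\neq Q\}|\leq\eps$.
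\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Minimal energies, equi-coercivity and external loads}\label{s:min}

In case (II) the $L^2$ topology is critical. The membrane energy is lost in every $L^p$ topology with $p<2$.

\begin{proposition}\label{collapse}
Let $\mu\mu_c=0$, $(m,Q)\in\cA$ and $1\leq p<2$. There are $(m_j,Q_j)\in\cA$ with $m_j\to m$ in $L^p$, $Q_j\to Q$ in $H^1$ and $\cM_0(m_j,Q_j)\to0$. Consequently $\inf\cJ_0=0$, and there are $(\varphi_h,Q_h)\to(m,Q)$ in $L^p\times L^2$ with $\limsup_{h\to0}\cJ_h(\varphi_h,Q_h)\leq\cC_0(Q)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lusin} with $F=Q\nabla y_0-\nabla m$ and put $E=\cE_0(m+u,Q)$. Then $\|E\|_{L^2(\omega\setminus S)}\leq C\eps$, and $\|E\|_1$ stays bounded as $\eps\to0$. Apply Proposition \ref{corr} to $(m+u,Q)$ with $H=-1_SPE$ and $\Lambda=|\log\eps|$. Then $\cM_0(m',Q')\to0$ and $Q'\to Q$ in $H^1$. The function $m'-m-u$ vanishes outside a set of measure $2\eps$, so H\"older's inequality gives
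\[
\|m'-m-u\|_p\leq C\eps^{1/p-1/2}|\log\eps|\to0 .
\]
Taking $Q=\id$ shows that $\inf\cJ_0=0$. The last assertion follows from Lemma \ref{recovery} by a diagonal argument.
\end{proof}

We call the family $\cJ_h$ equi-coercive if, whenever $h_j\to0$, every sequence with bounded energies $\cJ_{h_j}$ has a subsequence which converges in $\cX$.

\begin{theorem}\label{minima}
Let $\gamma\neq\emptyset$ and let the moduli be non-negative.
\begin{itemize}
\item[(a)] We have $\lim_{h\to0}\inf\cJ_h=\inf\cJ_0$. If $\mu\mu_c=0$, this limit is zero for all boundary data.
\item[(b)] If $\kappa>0$, the family $\cJ_h$ is equi-coercive if and only if $\mu\mu_ca_1a_2>0$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Theorem \ref{main}(a) gives $\limsup_{h\to0}(\inf\cJ_h)\leq\inf\cJ_0$. In cases (II) and (IV) we have $\inf\cJ_0=0$, and we are done.

In cases (I) and (III), let $h_j\to0$. By \eqref{slice} there are $t_j\to0$ and $H^1$ fields $(m_j,Q_j)$ on $\omega$ with
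\[
m_j=m_d+t_jn_d\ \text{ on }\gamma,\qquad \cF_{t_j}(m_j,Q_j)\leq\inf\cJ_{h_j}+1/j .
\]
In case (I), $Q_j$ is bounded in $H^1$ by Proposition \ref{korn}(a). Once we know that $m_j$ is bounded in $H^1$, we get in both cases
\[
\inf\cJ_0\leq\cJ_0(m_j-t_jn_d,Q_j)\leq\cF_{t_j}(m_j,Q_j)+o(1),
\]
which proves (a). For $\kappa>0$ the bound follows from \eqref{homcoer} and Poincar\'e's inequality.

There remains case (I) with $\kappa=0$. By Proposition \ref{korn}(b) it suffices to bound $\|m_j\|$. Suppose that $\|m_j\|\to\infty$ along a subsequence. By the same proposition we may assume that $m_j/\|m_j\|\rightharpoonup u$ and $Q_j\rightharpoonup Q$ in $H^1$. Then $\|u\|=1$, $u=0$ on $\gamma$, and $\nabla u=\sigma Q\nabla y_0$ for some $\sigma\in L^2$.

Extend $u$ and $\sigma$ by zero to $\widetilde\omega=\omega\cup B$, where $B$ is a small disc centred on $\gamma$. Since $u$ vanishes on $\gamma$, identity \eqref{curlm} holds for $u$ and all $\psi\in C_c^\infty(\widetilde\omega,\R^2)$. By \eqref{tang} with $D=0$ and $t=0$, it follows that $\sigma\in W^{1,1}(\widetilde\omega)$ and $|\nabla\sigma|\leq b|\sigma|$ for some $b\in L^2$. The functions $\log(1+|\sigma|/\delta)$ have gradients bounded by $b$ and vanish on $B\setminus\overline\omega$. By Poincar\'e's inequality they stay bounded in $L^1_{\rm loc}(\widetilde\omega)$ as $\delta\to0$. Hence $\sigma=0$ and $u=0$, a contradiction.

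(b) Let $\mu\mu_ca_1a_2>0$, and consider a sequence of bounded energy. The deformations are bounded in $H^1(\Omega)$, and $\dev\Gamma_h$ is bounded in $L^2$. From $\cK_{hs}=\Gamma_h\A$ we get
\[
|\devs\cK_{hs}|\leq C|\dev\Gamma_h|,\qquad |\Gamma_h|\leq C\big(|\tr\cK_{hs}|+|\dev\Gamma_h|\big).
\]
We square \eqref{interior} and integrate in $s$. This bounds the rotations in $H^1_{\rm loc}(\Omega)$. Being uniformly bounded, they are precompact in $L^2(\Omega)$.

Conversely, equi-coercivity and the existence of recovery sequences imply that the sublevel sets of $\cJ_0$ are precompact. If $a_1a_2=0$, then $\cJ_0$ is bounded on $\{m_d\}\times L^2(\omega,\SO(3))$. If $\mu\mu_c=0$, then it is bounded on the set of pairs $(m_d+\eta n,\id)$ with $\eta\in C^1_c(\omega)$ and $\|\eta\|\leq1$. Neither set is precompact.
\end{proof}

\begin{remark}
The potential of a body force which converges in $L^2(\Omega)$ after rescaling converges continuously on $\cX$. It may therefore be subtracted in Theorem \ref{main}.
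\end{remark}

\begin{remark}
Parts (a) and (b) of Theorem \ref{main} remain true if the non-negative moduli depend on $h$ and converge to finite limits, with $\cJ_0$ and \eqref{LH} referring to the limits. Indeed, the densities are then at least $1-o(1)$ times the limit densities, and the proof of Lemma \ref{recovery} is unchanged. This covers $\mu_c(h)\to0$ at any rate.
\end{remark}

\section{Comparison with related shell and plate models}\label{s:comp}

\subsection{The $\Gamma$-limit for positive moduli}

With $\kappa=\lambda+\frac23\mu$, formula \eqref{hom} becomes
\[
\Wm^{\rm hom}(X)=\mu|\sym X^\parallel|^2+\mu_c|\skw X^\parallel|^2+\frac{\lambda\mu}{\lambda+2\mu}(\tr X)^2+\frac{2\mu\mu_c}{\mu+\mu_c}|X^Tn|^2 ,
\]
and similarly for the curvature. So under \eqref{pos}, case (I) is the model of \cite{MGN,MBGN}. Condition \eqref{LH} says exactly that no denominator in these formulas vanishes.

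\subsection{Models with zero couple modulus}

For $\mu_c=0$ the transverse shear resistance is lost, as for the flat plate of \cite{NC}. Theorem \ref{minima}(a) shows that more is lost with a quadratic curvature energy. Even if the boundary data stretch the shell, its minimal three-dimensional energy is $o(h)$.

\subsection{Models with symmetric or conformal curvature energy}

For $a_2=a_3=0$ the homogenized curvature density is $a_1|\devs\sym\cK_0^\parallel|^2$. It is convex and, for $a_1>0$, not zero. Nevertheless its integral has lower semicontinuous envelope zero, by Proposition \ref{runge}. The same holds for $a_2=0<a_3$. Thus setting $a_2=0$ in the formula of \cite{MGN} does not give the $\Gamma$-limit. By contrast, a symmetric curvature term survives in \cite{NHJ}, where the model is linear and the microrotations are scaled differently.

\section{Conclusion}

We have determined the membrane $\Gamma$-limit of the isotropic, physically linear Cosserat shell for all non-negative moduli for which it is two-dimensional. The curvature energy survives if and only if $a_1a_2>0$. If it survives, the membrane energy survives too, in a weak form when $\mu\mu_c=0$. If it does not, the membrane energy survives only for a positive definite strain energy.

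Two questions are not settled here. We have not decided whether the family is equi-coercive in case (I) when $\kappa=0$, although the minimal energies converge. When \eqref{LH} fails, we have not computed the limit at states which depend on the thickness variable.

\appendix
\section{Appendix}

\subsection{Calculation of the homogenized energies}\label{app1}

For positive moduli this calculation is contained in \cite{MGN,MBGN}. Let $Xn=0$ and put $b=X^Tn$ and $T=\tr X$. Write $d=d'+d_3n$ with $\ip{d',n}=0$. Then $X=X^\parallel+n\otimes b$, and
\begin{align*}
W_p(X+d\otimes n)={}&p_1|\devs\sym X^\parallel|^2+p_2|\skw X^\parallel|^2\\
&+\tfrac12p_1|b+d'|^2+\tfrac12p_2|b-d'|^2+\tfrac23p_1\big(d_3-\tfrac12T\big)^2+p_3(d_3+T)^2 .
\end{align*}
The minimum is attained at
\[
d'=\frac{p_2-p_1}{p_1+p_2}\,b,\qquad d_3=\frac{p_1-3p_3}{2p_1+3p_3}\,T,
\]
where again $0/0:=0$. Substitution gives \eqref{hom}.

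\subsection{Solution of the cell problem}\label{app2}

\begin{proof}[Proof of Lemma \ref{cell}]
Write $c_\alpha=\cos x_\alpha$, $s_\alpha=\sin x_\alpha$, $C_\alpha=\cos2x_\alpha$ and $S_\alpha=\sin2x_\alpha$. Let $v=c_1+c_2$.

Let first $\Pi=\skw$. Take $D=e_2\otimes e_1-e_1\otimes e_2$ and $\theta=(0,4qs_1)$. Then $qD-\skw(v(B+\nabla\theta))$ has mean zero. Solving for each Fourier mode, we can write it as $\skw\nabla z$.

Now let $\Pi=\sym$. For a matrix field $M$ put
\[
\inc M=\partial_2^2M_{11}+\partial_1^2M_{22}-\partial_1\partial_2(M_{12}+M_{21}).
\]
Let $M$ be a trigonometric polynomial with mean zero and $\inc M=0$. Its Fourier coefficient $M_\xi$ at $\xi\neq0$ satisfies $\ip{M_\xi\xi^\perp,\xi^\perp}=0$. Thus $\sym M_\xi=\sym(a\otimes\xi)$ for a unique vector $a$. It follows that $\sym M=\sym\nabla z$ for a trigonometric polynomial $z$ which depends linearly on $M$.

For $D=\operatorname{diag}(1,-1)$ it therefore suffices to find $\theta$, linear in $(B,q)$, such that $v(B+\nabla\theta)$ has mean $qD$ and is annihilated by $\inc$. Let
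\[
\theta^0=(2s_1,\,-2s_2),\qquad
\theta^1=\big(S_1,\ -2c_1s_2-\tfrac12S_2\big),\qquad
\theta^2=\big(-2c_2s_1-\tfrac12S_1,\ S_2\big).
\]
The field $vB$ has mean zero, and $\inc(vB)=-B_{22}c_1-B_{11}c_2$. The field $v\nabla\theta^0$ has mean $D$, and $\inc(v\nabla\theta^0)=-2c_1c_2+2c_1c_2=0$. Next,
\[
\nabla\theta^1=\begin{pmatrix}2C_1&0\\2s_1s_2&-2c_1c_2-C_2\end{pmatrix},
\]
and the three terms of $\inc$ give
\[
\inc(v\nabla\theta^1)=-2C_1c_2+(4C_1c_2+c_1+2c_1C_2)-(2C_1c_2+2c_1C_2)=c_1 .
\]
By symmetry, $\inc(v\nabla\theta^2)=c_2$. Both $v\nabla\theta^1$ and $v\nabla\theta^2$ change sign under the shift by $(\pi,\pi)$, so they have mean zero. Hence
\[
\theta=q\,\theta^0+B_{22}\,\theta^1+B_{11}\,\theta^2
\]
has the required properties.

Finally, let $T$ be an invertible integer matrix and $B'=T^{-T}BT^{-1}$. The functions
\[
v(Tx),\qquad T^T\theta[B',q](Tx),\qquad T^Tz[B',q](Tx)
\]
solve \eqref{celleq} with $T^TDT$ in place of $D$. The choices
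\[
T=\begin{pmatrix}1&0\\0&1\end{pmatrix},\ \begin{pmatrix}2&0\\0&1\end{pmatrix},\ \begin{pmatrix}1&1\\0&1\end{pmatrix}
\qquad\text{give}\qquad
T^TDT=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\ \begin{pmatrix}4&0\\0&-1\end{pmatrix},\ \begin{pmatrix}1&1\\1&0\end{pmatrix}.
\]
These three matrices form a basis of the symmetric $2\times2$ matrices.
\end{proof}

\end{document}
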